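\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\def\p{\partial}
\def\b{\bar}
\def\o{\overline}
\def\mb{\mathbb}
\def\mc{\mathcal}
\def\I{\sqrt{-1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Limits of nonlinear stabilities]{Geodesic-Einstein metrics and the limits of nonlinear stabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feng, Liu and Wan proved that a relative ample line bundle with a geodesic-Einstein metric is nonlinear semistable and polystable, and they asked for a converse. In this paper, we sharpen their theorem by describing all subvarieties of critical slope and all geodesic-Einstein metrics. We give an algebraic criterion for existence when their Donaldson-Futaki type invariant is nonpositive. Our main result is that no such criterion exists in general. For every base dimension $m\geq2$ and every fiber dimension $n\geq 1$, we construct a stable projective fibration and one K\"ahler class on its base with the following property: a geodesic-Einstein metric exists for an open set of K\"ahler forms in this class, and fails to exist for another open set.
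\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

The objects of this paper are triples $(\mc X,M,L)$ of the following kind. The map $\pi:\mc X\to M$ is a holomorphic submersion of compact connected complex manifolds, with connected fibers of dimension $n\geq1$. The base has dimension $m\geq 1$ and carries a K\"ahler form $\omega=\I g_{\alpha\b\beta}dz^\alpha\wedge d\b z^\beta$. The line bundle $L\to\mc X$ is relative ample. A smooth metric $e^{-\phi}$ on $L$ is \emph{admissible} if $\Theta_\phi=\I\p\b\p\phi$ is positive on the fibers.

With Greek indices for the base and Latin indices for the fibers, the geodesic curvature of an admissible metric is
\[
c(\phi)=\I c_{\alpha\b\beta}\,dz^\alpha\wedge d\b z^\beta,\qquad c_{\alpha\b\beta}=\phi_{\alpha\b\beta}-\phi_{\alpha\b j}\phi^{\b ji}\phi_{i\b\beta}.
\]
Following Feng, Liu and Wan \cite{FLW}, we call $\phi$ \emph{geodesic-Einstein} if
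\begin{equation}\label{GE}
tr_\omega c(\phi)=\lambda
\end{equation}
for a constant $\lambda$. This is also known as the Wess-Zumino-Witten equation \cite{Fin2}. If $\mc Y\subset\mc X$ is an irreducible analytic subset of dimension $m+d$ with $\pi(\mc Y)=M$, its slope is
\[
\lambda_{\mc Y}=\frac{2\pi m}{d+1}\,\frac{([\omega]^{m-1}c_1(L)^{d+1})[\mc Y]}{([\omega]^{m}c_1(L)^{d})[\mc Y]}.
\]
The constant in (\ref{GE}) is necessarily $\lambda=\lambda_{\mc X}$.

The central theorem of \cite{FLW} says that a geodesic-Einstein metric makes the triple nonlinear semistable and nonlinear polystable. These notions compare $\lambda$ with the slopes of sub-fibrations that are smooth outside a set of codimension two in $M$. The same paper shows that geodesic-Einstein metrics minimize a Donaldson type functional. It also shows that on a projective bundle they exist exactly when the vector bundle is polystable.

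Wan \cite{Wan} studied the associated flow, and Wan and Wang \cite{WW} studied the case $c(\phi)=0$. Finski \cite{Fin1,Fin2} found the obstructions coming from the Harder-Narasimhan filtrations of $\pi_*L^k$. He proved that (\ref{GE}) has approximate solutions in the $L^1$ sense if and only if these bundles are asymptotically semistable. Like the Donaldson-Uhlenbeck-Yau theorem, this criterion involves $\omega$ only through its cohomology class. For exact solutions one has the following problem, whose first half is posed in \cite{FLW}.

\smallskip
{\bf Problem:} \textsl{Does nonlinear polystability imply the existence of a geodesic-Einstein metric? If not, is existence equivalent to some other stability condition on $(\mc X,M,L,[\omega])$?}
\smallskip

In Section 1, we sharpen the necessary condition. An admissible metric defines a horizontal distribution, and hence a parallel transport between the fibers.

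\begin{thm}\label{A}
Let $\phi$ be a geodesic-Einstein metric on $L$.
\begin{enumerate}
\item Every irreducible analytic subset $\mc Y$ with $\pi(\mc Y)=M$ satisfies $\lambda_{\mc Y}\geq\lambda$. Equality holds if and only if $\mc Y$ is invariant under parallel transport.
\item An admissible metric $\phi+u$ is geodesic-Einstein if and only if the function $u$ is invariant under parallel transport. All geodesic-Einstein metrics have the same horizontal distribution.
\end{enumerate}
\end{thm}

The inequality in (1) is the argument of \cite[Theorem 2.2]{FLW}, and singular subvarieties already appear in \cite{Fin2}. The additions are the equality case and part (2), which determines all minimizers of the Donaldson type functional.

In Section 2, we use the invariant $DF(\mc X,L)$ of \cite[\S3.1]{FLW}, which is recalled in (\ref{DF}). Fix $k_0$ such that, for all $k\geq k_0$, the bundle $L^k$ is relatively very ample and has no higher direct images. Put $E_k=\pi_*L^k$.

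\begin{thm}\label{B}
The following statements are equivalent.
\begin{enumerate}
\item $DF(\mc X,L)\leq0$, and $L$ admits a geodesic-Einstein metric.
\item For every $k\geq k_0$, $E_k$ is polystable of slope $\frac{k\lambda}{2\pi m}\int_M\omega^m$.
\item For some $k\geq k_0$, $E_k$ is polystable of slope $\frac{k\lambda}{2\pi m}\int_M\omega^m$.
\end{enumerate}
\end{thm}

Projective bundles have $DF=0$ and $k_0=1$, so this contains \cite[Theorem 0.3]{FLW}. The implication from (1) to (2) is close to \cite[Corollary 3.3]{FLW} and \cite[Theorem 3.1]{Wan}, which concern $\pi_*(L+K_{\mc X/M})$.

In Section 3, we prove our main result. It answers both halves of the problem negatively.

\begin{thm}\label{C}
For all $m\geq2$ and $n\geq1$, there are a triple $(\mc X,M,L)$ with $\mc X$ and $M$ projective, and an ample line bundle $H$ on $M$, with the following properties.
\begin{enumerate}
\item With respect to $c_1(H)$, one has $\lambda_{\mc Y}>\lambda_{\mc X}$ for every irreducible analytic subset $\mc Y\subsetneq\mc X$ with $\pi(\mc Y)=M$.
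\item There is a nonempty $C^\infty$-open set of K\"ahler forms in $c_1(H)$ for which $L$ admits a geodesic-Einstein metric.
\item There is a nonempty $C^\infty$-open set of K\"ahler forms in $c_1(H)$ for which $L$ admits no geodesic-Einstein metric.
\end{enumerate}
\end{thm}

Thus no condition on $(\mc X,M,L,[\omega])$ characterizes the solvability of (\ref{GE}), even for generic $\omega$. The triple satisfies every necessary condition of this kind, and it satisfies no sufficient one. It does not help to record $\omega$ algebraically.

\begin{cor}\label{D}
For the triple of Theorem \ref{C}, there are an embedding $\iota:M\to\mb P^N$ and a field automorphism $\sigma$ of $\mb C$ fixing a field of definition of the triple, such that $L$ admits a geodesic-Einstein metric for $\iota^*\omega_{FS}$ but none for $(\iota^\sigma)^*\omega_{FS}$.
\end{cor}

The range of dimensions in Theorem \ref{C} is optimal. Indeed, if $m=1$ and $\phi$ solves (\ref{GE}) for $\omega$, then $\phi+\lambda\pi^*\chi$ solves it for $\omega+\I\p\b\p\chi$. By Theorem \ref{B}, every triple as in Theorem \ref{C} has $DF>0$. We do not decide whether an algebraic criterion exists when $m=1$ and $DF>0$. Solutions do occur in that case, for instance on the families of abelian surfaces in \cite{Wan2}.

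\section{Geodesic-Einstein metrics and parallel transport}

In this section, we first express the geodesic curvature as a minimum, and then deduce Theorem \ref{A}. Pullbacks by $\pi$ are omitted from the notation.

\subsection{The geodesic curvature as a minimum}
For a real $(1,1)$-form $\Theta=\I\Theta_{A\b B}dw^A\wedge d\b w^B$ and a $(1,0)$-vector $Z$, write $\Theta[Z]=\Theta_{A\b B}Z^A\b Z^B$. Let $\phi$ be admissible, let $v^1,\dots,v^n$ be fiber coordinates, and let
\[
V_\alpha=\frac{\p}{\p z^\alpha}-\phi_{\alpha\b j}\phi^{\b ji}\frac{\p}{\p v^i}
\]
be the horizontal lifts. They are $\Theta_\phi$-orthogonal to the fibers. Hence $\Theta_\phi=c(\phi)+\Theta^V$, where $\Theta^V$ annihilates the horizontal vectors \cite[Lemma 1.1]{FLW}.

Let $e_1,\dots,e_m$ be a unitary basis of $T_{\pi(x)}M$, with horizontal lifts $V(e_\alpha)$ at $x$. For arbitrary lifts $Z_\alpha$ of the $e_\alpha$ at $x$, one has
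\begin{equation}\label{min}
\sum_\alpha\Theta_\phi[Z_\alpha]=tr_\omega c(\phi)+\sum_\alpha|Z_\alpha-V(e_\alpha)|_\phi^2 .
\end{equation}
So $tr_\omega c(\phi)$ is the minimum of the left side over all lifts. In particular, it is concave in $\phi$.

For a vertical vector field $W$, the brackets $[V_\alpha,W]$, $[\b V_\beta,W]$ and $[V_\alpha,\b V_\beta]$ are vertical. Evaluating $d\Theta_\phi=0$ on $(V_\alpha,\b V_\beta,W)$ therefore gives the known formula (cf. \cite{Sch}, \cite[\S1.1]{WW})
\begin{equation}\label{br}
\Theta_\phi([V_\alpha,\b V_\beta],W)=\I\,W(c_{\alpha\b\beta}).
\end{equation}

Let $\mc Y$ be as in the introduction, and let $\mc Y^\circ$ be the dense Zariski open set of smooth points at which $\pi|_{\mc Y}$ is a submersion. On $\mc Y^\circ$, the above decomposition gives
\[
\tfrac{m}{d+1}\,\Theta_\phi^{d+1}\wedge\omega^{m-1}=tr_\omega c(\phi|_{\mc Y})\,\Theta_\phi^d\wedge\omega^m .
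\]
Consequently,
\begin{equation}\label{mean}
\int_{\mc Y^\circ}\big(tr_\omega c(\phi|_{\mc Y})-\lambda_{\mc Y}\big)\,\Theta_\phi^d\wedge\omega^m=0 .
\end{equation}
The case $\mc Y=\mc X$ yields the following lemma.

\begin{lemma}\label{one}
If $\phi$ is admissible and $tr_\omega c(\phi)-\lambda_{\mc X}$ is everywhere nonnegative, or everywhere nonpositive, then it vanishes identically.
\end{lemma}

\begin{lemma}\label{flow}
If a smooth real vector field $V$ on $\mc X$ is tangent to $\mc Y$ along a dense subset of $\mc Y^\circ$, then its flow preserves $\mc Y$.
\end{lemma}
\begin{proof}
By continuity, $V$ is tangent to all of $\mc Y^\circ$. So the closed integration current $[\mc Y]$ satisfies $i_V[\mc Y]=0$. By Cartan's formula, the flow preserves $[\mc Y]$, and hence its support.
\end{proof}

\subsection{Critical subvarieties and uniqueness}
Let $\phi$ be geodesic-Einstein, and write $\Theta=\Theta_\phi$. Since $c(\phi)\wedge\omega^{m-1}=\frac\lambda m\omega^m$, the closed form
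\begin{equation}\label{Om}
\Omega=\Theta^n\wedge\omega^{m-1}-\frac{n\lambda}{m}\Theta^{n-1}\wedge\omega^m
\end{equation}
equals $(\Theta^V)^n\wedge\omega^{m-1}$. Hence every real $(1,1)$-form $\eta$ satisfies
\begin{equation}\label{wedge}
m\,\eta\wedge\Omega=\Big(\sum_\alpha\eta[V(e_\alpha)]\Big)\,\Theta^n\wedge\omega^m .
\end{equation}

\begin{proof}[Proof of Theorem \ref{A}]
(1) On $\mc Y^\circ$, the function $tr_\omega c(\phi|_{\mc Y})$ is the minimum of (\ref{min}) over the lifts tangent to $\mc Y$. It is thus at least $\lambda$, with equality exactly where the $V_\alpha$ are tangent to $\mc Y$. Now apply (\ref{mean}) and Lemma \ref{flow}.

(2) For a real function $u$, put $\Delta_Hu=\sum_\alpha(\I\p\b\p u)[V(e_\alpha)]$. By (\ref{wedge}) and Stokes' theorem, for every smooth $f$,
\[
\int_{\mc X}f\,\Delta_Hu\;\Theta^n\wedge\omega^m=-\int_{\mc X}g^{\alpha\b\beta}(V_\alpha f)(\b V_\beta u)\,\Theta^n\wedge\omega^m .
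\]
So $\Delta_Hu=0$ if and only if $u$ is invariant under parallel transport.

Suppose that $\phi+u$ is geodesic-Einstein. By concavity and Lemma \ref{one}, so is $\phi+u/2$. Insert the horizontal lifts of $\phi+u/2$ into (\ref{min}), once for $\phi$ and once for $\phi+u$, and average. The sums of squares must vanish, so the three horizontal distributions coincide. It follows that $\lambda=\lambda+\Delta_Hu$, and $u$ is invariant.

Conversely, suppose that $u$ is invariant and $\phi+u$ is admissible. By (\ref{min}),
\[
tr_\omega c(\phi+u)\leq\sum_\alpha\Theta_{\phi+u}[V(e_\alpha)]=\lambda+\Delta_Hu=\lambda .
\]
Lemma \ref{one} completes the proof.
\end{proof}

By \cite[Lemma 3.6]{FLW}, Finsler-Einstein metrics on a vector bundle $E$ correspond to geodesic-Einstein metrics on $\mc O_{P(E)}(1)$. For a Hermitian metric, the horizontal distribution is the one induced by the Chern connection. So we have the following consequence.

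\begin{cor}
Let $E$ be a Hermitian-Einstein bundle. A strongly pseudo-convex Finsler metric on $E$ is Finsler-Einstein if and only if it is invariant under the parallel transport of the Hermitian-Einstein connection.
\end{cor}

\section{Geodesic-Einstein metrics and direct images}

In this section, we interpret $DF(\mc X,L)$ as the norm of a Kodaira-Spencer tensor and prove Theorem \ref{B}. Write $K=K_{\mc X/M}$. The invariant defined in \cite[\S3.1]{FLW} is
\begin{equation}\label{DF}
DF(\mc X,L)=\frac{\big(c_1(K)c_1(L)^n[\omega]^{m-1}-\frac{n\lambda}{2\pi m}c_1(K)c_1(L)^{n-1}[\omega]^m\big)[\mc X]}{2\,c_1(L)^n[\mc X/M]} .
\end{equation}
Let $A_\alpha=\b\p V_\alpha$, restricted to the fibers. The next lemma is a form of a formula of Fujiki and Schumacher \cite[Theorem 8.1]{FS}. We include the short proof.

\begin{lemma}\label{KS}
If $\phi$ is geodesic-Einstein, then $DF(\mc X,L)$ is a positive multiple of
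\[
\int_{\mc X}g^{\alpha\b\beta}\langle A_\alpha,A_\beta\rangle\,\Theta_\phi^n\wedge\omega^m .
\]
\end{lemma}
\begin{proof}
The form $\rho=\I\p\b\p\log\det(\phi_{i\b j})$ represents $2\pi c_1(K)$. So $DF$ is a positive multiple of $\int_{\mc X}\rho\wedge\Omega$, with $\Omega$ as in (\ref{Om}).

Fix a point. After a quadratic change of the fiber coordinates, we may assume that at this point $\phi_{i\b j}=\delta_{ij}$, $\phi_{\alpha\b j}=0$, and $\phi_{AB\b j}=0$ for all holomorphic indices $A,B$. There one has $V_\alpha=\p/\p z^\alpha$, $A^j_{\alpha\b k}=-\phi_{\alpha\b j\b k}$ and $\rho_{\alpha\b\beta}=\sum_k\phi_{k\b k\alpha\b\beta}$. Moreover,
\[
\sum_k\p_k\p_{\b k}c_{\alpha\b\beta}=\rho_{\alpha\b\beta}-\sum_{j,k}\phi_{\alpha\b j\b k}\o{\phi_{\beta\b j\b k}} .
\]
The trace of the left side with respect to $\omega$ vanishes by (\ref{GE}). The lemma now follows from (\ref{wedge}).
\end{proof}

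\begin{proof}[Proof of Theorem \ref{B}]
Assume (1), and let $\phi$ be geodesic-Einstein. Lemma \ref{KS} gives $A_\alpha=0$. The smooth sections of $E_k$ are the smooth sections $s$ of $L^k$ that are holomorphic along the fibers. Using the Chern connection $\nabla$ of $k\phi$, put
\[
D_\alpha s=\nabla_{V_\alpha}s,\qquad D_{\b\beta}s=\nabla_{\b V_\beta}s .
\]
These sections are again holomorphic along the fibers. Indeed, $[\p_{\b j},V_\alpha]=0$, the field $[\p_{\b j},\b V_\beta]$ is vertical of type $(0,1)$, and the curvature of $\nabla$ vanishes on a pair consisting of a horizontal and a vertical vector. Thus $D$ is a connection on $E_k$, and its $(0,1)$-part is $\b\p$.

For horizontal $V$, the form $i_V\Theta_\phi$ vanishes on the fibers. So parallel transport preserves the restriction of $\Theta_\phi$ to the fibers. Hence $D$ is the Chern connection of the metric $\int_{\mc X/M}|s|^2e^{-k\phi}\Theta_\phi^n$. Its curvature is
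\[
[D_\alpha,D_{\b\beta}]s=k\,c_{\alpha\b\beta}\,s+\nabla_{[V_\alpha,\b V_\beta]}s .
\]
By (\ref{br}) and (\ref{GE}), one has $g^{\alpha\b\beta}[V_\alpha,\b V_\beta]=0$. So $E_k$ is Hermitian-Einstein with constant $k\lambda$. It is therefore polystable \cite[Chapter V]{Kob}, with the stated slope. This proves (2), and (2) implies (3).

Assume (3). By the Donaldson-Uhlenbeck-Yau theorem \cite{UY}, $E_k$ has a Hermitian-Einstein metric with constant $k\lambda$. The induced metric $\psi$ on $\mc O_{P(E_k^*)}(1)$ satisfies $tr_\omega c(\psi)=k\lambda$. Its horizontal lifts come from a linear connection, so they are holomorphic along the fibers.

Embed $\mc X$ in $P(E_k^*)$ and put $\phi=\frac1k\psi|_{\mc X}$. By (\ref{min}), $tr_\omega c(\phi)\geq\lambda$. By Lemma \ref{one}, equality holds, so $\phi$ is geodesic-Einstein. Equality in (\ref{min}) also shows that the horizontal lifts of $\phi$ are those of $\psi$. Thus $A_\alpha=0$, and $DF(\mc X,L)=0$ by Lemma \ref{KS}.
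\end{proof}

\section{A special fibration: cuspidal curves in an abelian surface}

In this section, we prove Theorem \ref{C}. We first write down a solution of (\ref{GE}) that degenerates along one hypersurface. We then deform it with the K\"ahler form, using the Nash-Moser theorem. Finally, we show that some deformations remove the degeneracy, while others preserve it for a topological reason.

\subsection{The triple}
Let $E=\mb C/2\pi(\mb Z+\I\,\mb Z)$.

\begin{lemma}\label{curve}
There are a compact Riemann surface $\Sigma$ and holomorphic maps $f_1,f_2:\Sigma\to E$ such that $df_1$ and $df_2$ have exactly one common zero $v_0$. In a suitable coordinate $v$ centered at $v_0$,
\[
f_1=v^2+v^3+O(v^5),\qquad f_2=v^2 .
\]
\end{lemma}
\begin{proof}
Let $\mathfrak m$ be the ideal sheaf of the origin of $E\times E$. Let $\mc J$ be the ideal sheaf that is trivial off the origin and is generated there by $(z_1-z_2)^2-z_2^3$ and $\mathfrak m^4$. Twist $\mc J$ by an ample line bundle so that it becomes globally generated.

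By Bertini's theorem, a general section defines a curve $C$ that is smooth off the origin. At the origin, its equation is $(z_1-z_2)^2=z_2^3+O(|z|^4)$, up to a unit. This is an ordinary cusp. Being ample, $C$ is connected. Being also locally irreducible, it is irreducible.

Let $(f_1,f_2):\Sigma\to C$ be the normalization, and choose $v$ with $f_2=v^2$. Then $(f_1-f_2)^2=v^6+O(v^8)$. After replacing $v$ by $-v$ if necessary, we get the stated form of $f_1$.
\end{proof}

Since $f_2$ is ramified, $\Sigma$ has genus at least two. So $\pi_1(\Sigma)$ maps onto a free group of rank two, and hence onto a dense subgroup of $SU(n)$. Let $F\to\Sigma$ be the corresponding flat $\mb P^{n-1}$-bundle. For $n=1$, we take $F=\Sigma$ and $\mc O_F(1)$ trivial. Put
\[
M=E\times E\times\mb P^{m-2},\qquad \mc X_1=M\times\Sigma,\qquad \mc X=M\times F .
\]
Let $z_1,z_2$ be the coordinates on $E\times E$, let $N$ be a line bundle of degree one on $E$, and let $t$ be a positive integer, to be chosen large. Define
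\[
L_1=(z_1-f_1)^*N\otimes(z_2-f_2)^*N\otimes f_2^*N^{t-1},\qquad L=L_1\otimes\mc O_F(1).
\]
These line bundles are relative ample on $\mc X_1$ and on $\mc X$, respectively.

From now on we multiply all curvature forms of $L_1$ and $L$, and all slopes, by $4\pi$. This does not affect the solvability of (\ref{GE}). Write $|\eta|^2$ for $\I\,\eta\wedge\b\eta$ when $\eta$ is a $(1,0)$-form. Then $L_1$ has the curvature form
\[
\Theta_0=|dz_1-df_1|^2+|dz_2-df_2|^2+(t-1)|df_2|^2 .
\]
The bundle $\mc O_F(1)$ has a curvature form $\Theta_F$ which, in flat local coordinates, is a multiple of the Fubini-Study form of $\mb P^{n-1}$. On $M$ we take
\[
\omega_0=t|dz_1|^2+|dz_2|^2+8\pi^2\omega_{FS},
\]
where $\omega_{FS}$ represents the hyperplane class. Then $[\omega_0]=8\pi^2c_1(H)$ for an ample line bundle $H$. Rescaling $\omega$ is harmless, so we work in the class $[\omega_0]$.

For a K\"ahler form $\omega\in[\omega_0]$ and a real form $\Theta=\Theta_0+\I\p\b\p u$ on $\mc X_1$, put
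\[
h=\Theta_{v\b v},\qquad b_\alpha=\Theta_{\alpha\b v},\qquad \tau=g^{\alpha\b\beta}\Theta_{\alpha\b\beta}-1,\qquad |b|^2=g^{\alpha\b\beta}b_\alpha\o{b_\beta}.
\]
Thus $b=(b_\alpha)$ is a section of $\Lambda^{1,0}M\otimes\o{K}_\Sigma$. Where $h>0$, the trace of the geodesic curvature is $1+\tau-|b|^2/h$. We shall solve
\begin{equation}\label{poly}
h\tau=|b|^2,\qquad\tau>0 ,
\end{equation}
an equation that makes sense also where $h=0$. At every point one has
\begin{equation}\label{int}
(h\tau-|b|^2)\,|dv|^2\wedge\omega^m=\tfrac m2\,\Theta^2\wedge\omega^{m-1}-\Theta\wedge\omega^m .
\end{equation}
For the pair $(\omega_0,\Theta_0)$, we find
\[
h=h_0:=|f_1'|^2+t|f_2'|^2,\qquad b=-(\o{f_1'},\o{f_2'},0),\qquad\tau=1/t .
\]
So this pair solves (\ref{poly}), and it degenerates exactly over $v_0$. It follows that the integral of (\ref{int}) vanishes for all $\omega$ and $u$. It also follows that $\lambda_{\mc X}=1$, because $\Theta_0+\Theta_F$ solves (\ref{GE}) with constant $1$ on a dense open set.

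\begin{prop}\label{stable}
Let $\mc Y\subsetneq\mc X$ be an irreducible analytic subset with $\pi(\mc Y)=M$. Then $\lambda_{\mc Y}>1$.
\end{prop}
\begin{proof}
We compute with $\omega_0$ and $\Theta_0+\Theta_F$. Over $v_0$, this form is geodesic-Einstein on $M\times\mb P^{n-1}$, with constant $1+1/t$. So $\lambda_{\mc Y}\geq1+1/t$ if $\mc Y$ lies over $v_0$.

Otherwise, the form is admissible along a dense Zariski open subset of $\mc Y$. The proof of Theorem \ref{A}(1) then shows that $\lambda_{\mc Y}\geq1$, and that equality forces the horizontal lifts to be tangent to $\mc Y$. Suppose that equality holds.

In flat coordinates, $V_j=\p_{z_j}+\o{f_j'}h_0^{-1}\p_v$ for $j=1,2$, and the directions of $\mb P^{m-2}$ are horizontal. So $\mc Y$ maps onto $\Sigma$. The function $c_{1\b1}=1-|f_1'|^2/h_0$ is real analytic on $\Sigma\setminus\{v_0\}$. It is not constant, because $f_1'/f_2'$ is not constant. By (\ref{br}), the $(1,0)$-part of $[V_1,\b V_1]$ is a nonzero multiple of $\p_v$ for $v$ in a dense open subset of $\Sigma$.

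Hence $\p_v$, and then all of $TM$, are tangent to $\mc Y$ along a dense subset. By Lemma \ref{flow}, $\mc Y=M\times\mc Y'$, where $\mc Y'$ is invariant under the flat connection of $F$. The monodromy is dense in $SU(n)$, so $\mc Y=\mc X$. This is a contradiction.
\end{proof}

\begin{prop}\label{crit}
Suppose that $(\omega,\Theta)$ solves (\ref{poly}). Then $L$ admits a geodesic-Einstein metric with respect to $\omega$ if and only if $b$ has no zero.
\end{prop}
\begin{proof}
The form $\widehat\Theta=\Theta+\Theta_F$ is the curvature of a smooth metric on $L$, and it is semipositive on the fibers. If $b$ has no zero, then $h>0$, and this metric is geodesic-Einstein.

For the converse, let $Z_\alpha$ be lifts of a unitary basis of $TM$, and let $\eta=(\eta_\alpha)$ be their $\p_v$-components. By (\ref{poly}) and the Cauchy-Schwarz inequality,
\[
\sum_\alpha\widehat\Theta[Z_\alpha]\geq1+\tau-2|b||\eta|+\frac{|b|^2|\eta|^2}{\tau}=1+\frac{(\tau-|b||\eta|)^2}{\tau}.
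\]
Suppose that $\phi$ is geodesic-Einstein. Then $\frac12(\Theta_\phi+\widehat\Theta)$ is the curvature of an admissible metric. By (\ref{min}), the trace of its geodesic curvature is at least $1$ everywhere, and at least $1+\tau/2$ over a zero of $b$. By Lemma \ref{one}, $b$ has no zero.
\end{proof}

\subsection{Deformation of the degenerate solution}
We need a uniform tame version of the subelliptic estimate of H\"ormander \cite{Hor}. The first step of the proof is Kohn's argument \cite{Kohn}.

Let $Q$ be a compact connected Riemannian manifold. We write $\|\cdot\|_s$ for Sobolev norms and $|\cdot|_k$ for $C^k$ norms. To a tuple $X=(X_0,\dots,X_l)$ of smooth real vector fields we attach the operator
\[
P_X=X_0+\sum_{j\geq1}X_j^2 .
\]

\begin{lemma}\label{tame}
Let $X^*$ be a tuple such that $X^*_1,\dots,X^*_l$ and their iterated brackets span $TQ$ at every point. Then $X^*$ has a $C^\infty$-neighborhood with the following property. For every $X$ in it and every smooth real $f$, the equation $P_Xw-a=f$ has a unique solution with $w\in C^\infty(Q)$, $\int_Qw=0$ and $a\in\mb R$. Moreover,
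\begin{equation}\label{tameest}
\|w\|_k+|a|\leq C_k\big(\|f\|_k+|X|_{k+2}\|f\|_0\big)\qquad(k\geq0),
\end{equation}
with $C_k$ independent of $X$.
\end{lemma}
\begin{proof}
The constants implied by $\lesssim$ are uniform for $X$ near $X^*$. Fix vector fields $D_1,\dots,D_r$ that span $TQ$.

\emph{Step 1.} Put $\mc N(w)=\|w\|_0+\sum_{j\geq1}\|X_jw\|_0$. Suppose that a vector field $Y$ satisfies $\|Yw\|_{\epsilon-1}\lesssim\mc N(w)$, where $0<\epsilon\leq1$. For $j\geq 1$, the operator $T=(1+\Delta)^{\epsilon/2-1}[X_j,Y]$ has order $\epsilon-1\leq0$, where $\Delta$ is the nonnegative Laplacian. With ${}^\dagger$ denoting formal adjoints,
\[
\|[X_j,Y]w\|^2_{\epsilon/2-1}=(Yw,X_j^\dagger Tw)-(X_jw,Y^\dagger Tw).
\]
Both $X_j^\dagger T+TX_j$ and $Y^\dagger T+TY$ have order $\epsilon-1$. So $\|X_j^\dagger Tw\|_{1-\epsilon}\lesssim\mc N(w)$ and $\|Y^\dagger Tw\|_0\lesssim\mc N(w)$. Therefore $\|[X_j,Y]w\|_{\epsilon/2-1}\lesssim\mc N(w)$.

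Start from $Y=X_i$ and $\epsilon=1$. Finitely many brackets span $TQ$ for all $X$ near $X^*$, and the operator norms above involve only finitely many derivatives of $X$. So, for a fixed $\epsilon>0$,
\begin{equation}\label{sub}
\|w\|_\epsilon\lesssim\mc N(w).
\end{equation}

\emph{Step 2.} Integration by parts gives $\mc N(w)^2\lesssim|(P_Xw,w)|+\|w\|_0^2$. For a product $D^I$ of at most $k$ of the fields $D_i$, one has
\[
[D^I,P_X]=2\sum_{j\geq1}X_j[D^I,X_j]+R,\qquad R=[D^I,X_0]+\sum_{j\geq1}[[D^I,X_j],X_j].
\]
The operators $[D^I,X_j]$ and $R$ have order at most $k$. Their coefficients of order $i$ are bounded by $C_k(1+|X|_{k+2-i})$. By interpolation,
\[
\|[D^I,X_j]w\|_0+\|Rw\|_0\lesssim\|w\|_k+|X|_{k+2}\|w\|_0 .
\]
Apply the energy inequality to $D^Iw$, integrate the terms $X_j[D^I,X_j]w$ by parts, and use (\ref{sub}). This gives
\[
\|w\|_{k+\epsilon}\lesssim\|P_Xw\|_k+\|w\|_k+|X|_{k+2}\|w\|_0 .
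\]
Another interpolation absorbs $\|w\|_k$, and we obtain
\begin{equation}\label{high}
\|w\|_{k+\epsilon}\lesssim\|P_Xw\|_k+(1+|X|_{k+2})\|w\|_0 .
\end{equation}

\emph{Step 3.} We claim that $\|w\|_0+|a|\lesssim\|P_Xw-a\|_0$ whenever $\int_Q w=0$. If not, there are $X^\nu\to X^*$ and $(w_\nu,a_\nu)$ with $\|w_\nu\|_0+|a_\nu|=1$ and $P_{X^\nu}w_\nu-a_\nu\to0$ in $L^2$. By (\ref{high}) with $k=0$, a subsequence converges in $L^2\times\mb R$ to a nonzero pair $(w,a)$ with $P_{X^*}w=a$.

By H\"ormander's hypoellipticity theorem \cite{Hor}, $w$ is smooth. Evaluating at a maximum and at a minimum of $w$ gives $a=0$. By Bony's strong maximum principle \cite{Bony}, $w$ is constant, hence zero. This contradiction proves the claim. Together with (\ref{high}), it gives uniqueness and (\ref{tameest}).

\emph{Step 4.} Append $r$ zero fields to $X^*$ before applying Steps 1--3. Then (\ref{tameest}) holds uniformly for the elliptic operators $P_X+\eta^2\sum_iD_i^2$ with $\eta>0$ small. For these operators, the map $(w,a)\mapsto f$ is injective and has index zero, so it is bijective. Letting $\eta\to0$ proves existence.
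\end{proof}

\begin{prop}\label{NM}
There is a smooth map $\chi\mapsto u(\chi)$ from a neighborhood of $0$ in $C^\infty(M,\mb R)$ to $C^\infty(\mc X_1,\mb R)$, with $u(0)=0$, such that
\[
\omega=\omega_0+\I\p\b\p\chi,\qquad\Theta=\Theta_0+\I\p\b\p u(\chi)
\]
solve (\ref{poly}). The kernel of the linearization of (\ref{poly}) in $u$ at $(\omega_0,\Theta_0)$ consists of the constants.
\end{prop}
\begin{proof}
Fix a K\"ahler form $h_\Sigma|dv|^2$ on $\Sigma$. For $(\chi,u)$ near $0$ one has $\tau>0$, so
\[
\mc F(\chi,u)=\frac{1}{h_\Sigma}\Big(h-\frac{|b|^2}{\tau}\Big)
\]
is a smooth function on $\mc X_1$. Put $B=\tau^{-1}g^{\alpha\b\beta}\o{b_\beta}\,\p_{z^\alpha}$.

Choose finitely many $(1,0)$-vector fields $e_i$ on $M$ with $\sum_ie_i\otimes\b e_i=g^{\alpha\b\beta}\p_\alpha\otimes\p_{\b\beta}$. They may be taken to depend smoothly and pointwise on $\omega$: start from a fixed spanning family, and apply the inverse square root of its frame operator. Then
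\begin{align*}
h_\Sigma\,D_u\mc F\cdot w&=w_{v\b v}-2\,\mathrm{Re}(B^\alpha w_{\alpha\b v})+|B|^2g^{\alpha\b\beta}w_{\alpha\b\beta}\\
&=(\I\p\b\p w)[\p_v-B]+\sum_{i<j}(\I\p\b\p w)\big[\langle e_i,B\rangle e_j-\langle e_j,B\rangle e_i\big].
\end{align*}
Choose also finitely many vector fields $\xi\p_v$ on $\Sigma$ with $\sum|\xi|^2=h_\Sigma^{-1}$. Multiplying the first field in the last formula by $\xi$, and the others by $\b\xi$, we get global vector fields on $\mc X_1$. Taking their real and imaginary parts, we find $D_u\mc F=P_X$. Here the tuple $X$ is a nonlinear differential operator of order at most three in $(\chi,u)$.

We check the bracket condition at $(\chi,u)=0$. There $B=-(f_1'\p_{z_1}+tf_2'\p_{z_2})$. Locally, the module generated by $X_1,\dots,X_l$ over the complex valued smooth functions contains the fields
\[
\p_v-B,\qquad\o{f_2'}\,\p_{z_1}-\o{f_1'}\,\p_{z_2},\qquad\o{f_1'}\,e
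\]
and their conjugates, where $e$ is any $(1,0)$-field on $\mb P^{m-2}$. Taking the bracket with $\p_{\b v}-\b B$ differentiates the coefficients of the last two fields with respect to $\b v$. The holomorphic functions $f_1'$ and $f_2'$ are linearly independent. So at each point these iterated brackets span $T^{1,0}M$, and their conjugates span $T^{0,1}M$. The field $\p_v-B$ and its conjugate supply the remaining directions.

Now consider the smooth tame map
\[
(\chi,u,a)\longmapsto(\chi,\mc F(\chi,u)-a),
\]
where $u$ has mean zero and $a\in\mb R$. Its derivative is triangular. By Lemma \ref{tame}, the derivative is invertible at all points near $0$, and the inverses satisfy tame estimates. They are also continuous, by the identity $T_1^{-1}-T_2^{-1}=T_1^{-1}(T_2-T_1)T_2^{-1}$.

By the Nash-Moser theorem \cite[Theorems II.3.1.1 and III.1.1.1]{Ham}, a smooth tame map with these properties has a smooth local inverse. We thus get $u(\chi)$ and $a(\chi)$ with $\mc F(\chi,u(\chi))=a(\chi)$. The integral of (\ref{int}) vanishes and $\tau>0$, so $a(\chi)=0$. The last assertion follows from the uniqueness in Lemma \ref{tame}.
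\end{proof}

\subsection{The first variation at the cusp}
Let $\gamma$ be a smooth real function of $z_1$ with mean zero. For small real $\delta$, the form
\begin{equation}\label{omd}
\omega_\delta=\omega_0+\delta\,t\,\gamma(z_1)\,|dz_1|^2
\end{equation}
is K\"ahler and cohomologous to $\omega_0$. Proposition \ref{NM} gives solutions $u_\delta=\delta w+O(\delta^2)$ in $C^\infty$.

For functions $u$ of $(z_1,v)$ alone, equation (\ref{poly}) with $\omega=\omega_\delta$ reads
\[
(h_0+u_{v\b v})(1+u_{1\b1})=|\o{f_1'}-u_{1\b v}|^2+t(1+\delta\gamma)|f_2'|^2 .
\]
In the coordinates $(s,v)$, where $s=z_1-f_1(v)\in E$, its linearization is
\begin{equation}\label{lin}
w_{v\b v}+t|f_2'|^2w_{s\b s}=t|f_2'|^2\,\gamma(s+f_1(v)).
\end{equation}
By the last assertion of Proposition \ref{NM}, any solution of (\ref{lin}) agrees with the first variation $w$ up to a constant. Put
\[
\kappa(z_1)=w_{1\b v}(z_1,v_0).
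\]
Since $f_1(v_0)=f_1'(v_0)=0$, this also equals $w_{s\b v}$ at $(s,v)=(z_1,v_0)$.

\begin{lemma}\label{asy}
Let $\zeta\in\{1,\I\}$, $\gamma=\cos\mathrm{Im}(\zeta z_1)$ and $\mu=\sqrt t$. Then $w$ depends only on $(z_1,v)$. As $t\to\infty$, one has, uniformly in $z_1$,
\[
\kappa=3\I\,\zeta\,\mu^{-2}\sin\mathrm{Im}(\zeta z_1)-3\mu^{-3}\cos\mathrm{Im}(\zeta z_1)+O(\mu^{-4}).
\]
\end{lemma}
\begin{proof}
Put $\theta=\mathrm{Im}(\zeta f_1):\Sigma\to\mb R/2\pi\mb Z$. The coefficient $t|f_2'|^2$ is nonnegative and not identically zero. So there is a unique smooth function $q$ on $\Sigma$ with
\[
-4q_{v\b v}+t|f_2'|^2q=t|f_2'|^2e^{\I\theta}.
\]
The maximum principle, applied to $\mathrm{Re}(e^{\I\vartheta}q)$ for constant $\vartheta$, gives $|q|\leq1$. With $y=\mathrm{Im}(\zeta s)$, the function $w=-4\,\mathrm{Re}(q\,e^{\I y})$ solves (\ref{lin}). Hence
\begin{equation}\label{kap}
\kappa=-\zeta\big(q_{\b v}(v_0)\,e^{\I y}-\o{q_v(v_0)}\,e^{-\I y}\big).
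\end{equation}

On a fixed disc $|v|^2\leq\sigma_0$, the equation for $q$ becomes
\[
-q_{v\b v}+\mu^2|v|^2q=\mu^2|v|^2e^{\I\theta}.
\]
For $\sigma=r^2\in[0,\sigma_0]$, define
\[
U_\pm(\sigma)=\frac{r}{2\pi}\int_0^{2\pi}q(re^{\I\vartheta})\,e^{\mp\I\vartheta}\,d\vartheta .
\]
Define $S_\pm$ in the same way, with $e^{\I\theta}$ in place of $q$. These are smooth functions of $\sigma$, and
\[
U_\pm(0)=0,\qquad U_+'(0)=q_v(v_0),\qquad U_-'(0)=q_{\b v}(v_0).
\]
One has $\p_v\p_{\b v}\big(r^{-1}U(r^2)e^{\pm\I\vartheta}\big)=rU''(r^2)e^{\pm\I\vartheta}$. Therefore
\[
-U_\pm''+\mu^2U_\pm=\mu^2S_\pm .
\]
Multiply by $\sinh(\mu(\sigma_0-\sigma))/\sinh(\mu\sigma_0)$ and integrate by parts. Since $|U_\pm(\sigma_0)|\leq\sqrt{\sigma_0}$, we get
\begin{equation}\label{lap}
U_\pm'(0)=\mu^2\int_0^{\sigma_0}e^{-\mu\sigma}S_\pm(\sigma)\,d\sigma+O(\mu^2e^{-\mu\sigma_0}).
\end{equation}

Now $e^{\I\theta}=\exp(\zeta f_1/2)\exp(-\b\zeta\b f_1/2)$. By Lemma \ref{curve}, this is
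\[
\Big(1+\frac{\zeta v^2}2+\frac{\zeta v^3}2+\frac{\zeta^2v^4}8+O(v^5)\Big)\Big(1-\frac{\b\zeta\b v^2}2-\frac{\b\zeta\b v^3}2+\frac{\b\zeta^2\b v^4}8+O(\b v^5)\Big).
\]
Collecting the monomials $v^{j+1}\b v^j$ and $v^j\b v^{j+1}$ gives
\[
S_+=-\frac{\sigma^3}4-\frac{\zeta\sigma^4}{16}+O(\sigma^5),\qquad S_-=-\frac{\sigma^3}4+\frac{\b\zeta\sigma^4}{16}+O(\sigma^5).
\]
These functions do not depend on $t$. By (\ref{lap}),
\begin{align*}
q_v(v_0)&=-\tfrac32\mu^{-2}-\tfrac32\zeta\mu^{-3}+O(\mu^{-4}),\\
q_{\b v}(v_0)&=-\tfrac32\mu^{-2}+\tfrac32\b\zeta\mu^{-3}+O(\mu^{-4}).
\end{align*}
Substituting these into (\ref{kap}) proves the lemma.
\end{proof}

\subsection{Existence and non-existence in one K\"ahler class}
We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{C}]
Part (1) is Proposition \ref{stable}. For the other two parts, write $z_1=x+\I y$, and consider
\[
\gamma^+=\cos y,\qquad\gamma^-=\cos x+\cos y .
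\]
The function $\kappa$ depends linearly on $\gamma$. So Lemma \ref{asy} gives
\begin{align*}
\kappa^+&=3\I\mu^{-2}\sin y-3\mu^{-3}\cos y+O(\mu^{-4}),\\
\kappa^-&=3\mu^{-2}(-\sin x+\I\sin y)+O(\mu^{-3}).
\end{align*}
Fix $t$ so large that $\kappa^+$ has no zero, and that $\kappa^-$ has no zero on the circle $|z_1|=1$ and has winding number $-1$ along it.

For $\gamma=\gamma^\pm$, let $b_\delta$ be the section $b$ of the solution attached to (\ref{omd}). Since $w$ depends only on $(z_1,v)$,
\[
b_\delta=\big(-\o{f_1'}+\delta w_{1\b v},\,-\o{f_2'},\,0\big)+O(\delta^2),
\]
where the last entry is the component along $\mb P^{m-2}$. Near $v_0$, put $v=\delta\nu$. As $\delta\to0^+$, one has
\begin{equation}\label{lim}
\delta^{-1}b_\delta\longrightarrow\big(\kappa^\pm(z_1)-2\b\nu,\,-2\b\nu,\,0\big),
\end{equation}
uniformly for $z\in M$ and bounded $\nu$.

(2) Take $\gamma=\gamma^+$. At a zero of $b_\delta$, one has $|f_1'|+|f_2'|=O(\delta)$. By Lemma \ref{curve}, all zeros therefore lie in a region $|\nu|\leq R$, with $R$ independent of $\delta$. The limit in (\ref{lim}) has no zero, because $\kappa^+$ has none. So $b_\delta$ has no zero for small $\delta>0$.

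Fix such a $\delta$. By Proposition \ref{NM}, $b$ depends continuously on $\omega$. So it has no zero for all $\omega\in[\omega_0]$ near $\omega_\delta$. By Proposition \ref{crit}, $L$ admits a geodesic-Einstein metric for each of these forms.

(3) Take $\gamma=\gamma^-$, and consider the compact manifold with corners
\[
\mc K=\{|z_1|\leq1\}\times\{z_2=0\}\times\mb P^{m-2}\times\{|\nu|\leq1\}.
\]
It has real dimension $2m$. Over $\mc K$, $b$ is a section of the rank $m$ bundle $\mb C^2\oplus\Lambda^{1,0}\mb P^{m-2}$.

The limit in (\ref{lim}) has no zero on $\p\mc K$. Its first two components define a map of the bidisc of degree $\pm1$. The Euler class is multiplicative, so the relative Euler number of the limit is
\[
\pm\chi(\mb P^{m-2})=\pm(m-1)\neq0 .
\]
Fix $\delta>0$ small. Then $b_\delta$ has the same relative Euler number, and so does $b$ for every $\omega\in[\omega_0]$ near $\omega_\delta$. For each such $\omega$, the section $b$ has a zero. By Proposition \ref{crit}, $L$ admits no geodesic-Einstein metric for any of these forms.
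\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
For large $k$, each basis of $H^0(M,H^k)$ defines an embedding $\iota$ and a K\"ahler form $k^{-1}\iota^*\omega_{FS}\in c_1(H)$. Every K\"ahler form in $c_1(H)$ is a $C^\infty$-limit of such forms as $k\to\infty$ \cite{Zel}. So, for some $k$, there are two nonempty open sets of bases whose forms lie in the two open sets of Theorem \ref{C}.

Let $\mb K\subset\mb C$ be a countable field over which $\pi$, $L$ and $H$ are defined. A basis defined over $\mb K$ identifies the set of all bases with $GL_{N+1}(\mb C)$. The matrices whose entries are algebraically independent over $\mb K$ are dense, so both open sets contain one. Any two such matrices are related by an automorphism $\sigma$ of $\mb C$ that fixes $\mb K$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bony} J.-M. Bony, \emph{Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es}, Ann. Inst. Fourier \textbf{19} (1969), 277--304.

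\bibitem{FLW} H. Feng, K. Liu, X. Wan, \emph{Geodesic-Einstein metrics and nonlinear stabilities}, Trans. Amer. Math. Soc. \textbf{371} (2019); arXiv:1710.10243.

\bibitem{Fin1} S. Finski, \emph{Lower bounds on fibered Yang-Mills functionals: generic nefness and semistability of direct images}, arXiv:2402.08598.

\bibitem{Fin2} S. Finski, \emph{About Wess-Zumino-Witten equation and Harder-Narasimhan potentials}, arXiv:2407.06034.

\bibitem{FS} A. Fujiki, G. Schumacher, \emph{The moduli space of extremal compact K\"ahler manifolds and generalized Weil-Petersson metrics}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 101--183.

\bibitem{Ham} R. S. Hamilton, \emph{The inverse function theorem of Nash and Moser}, Bull. Amer. Math. Soc. \textbf{7} (1982), 65--222.

\bibitem{Hor} L. H\"ormander, \emph{Hypoelliptic second order differential equations}, Acta Math. \textbf{119} (1967), 147--171.

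\bibitem{Kob} S. Kobayashi, \emph{Differential Geometry of Complex Vector Bundles}, Princeton University Press, 1987.

\bibitem{Kohn} J. J. Kohn, \emph{Pseudo-differential operators and hypoellipticity}, Proc. Sympos. Pure Math. \textbf{23} (1973), 61--69.

\bibitem{Sch} G. Schumacher, \emph{Positivity of relative canonical bundles and applications}, Invent. Math. \textbf{190} (2012), 1--56.

\bibitem{UY} K. Uhlenbeck, S.-T. Yau, \emph{On the existence of Hermitian-Yang-Mills connections in stable vector bundles}, Comm. Pure Appl. Math. \textbf{39} (1986), S257--S293.

\bibitem{Wan} X. Wan, \emph{Remarks on the geodesic-Einstein metrics of a relative ample line bundle}, with an appendix by X. Wang, arXiv:1808.06435.

\bibitem{Wan2} X. Wan, \emph{Non-strict negativity of holomorphic bisectional curvature for compact relative K\"ahler fibrations}, arXiv:2609.11388.

\bibitem{WW} X. Wan, X. Wang, \emph{Curvature of the base manifold of a Monge-Amp\`ere fibration and its existence}, arXiv:1908.03955.

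\bibitem{Zel} S. Zelditch, \emph{Szeg\H{o} kernels and a theorem of Tian}, Internat. Math. Res. Notices (1998), 317--331.

\end{thebibliography}
\end{document}
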